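# Parametric Real-Time Reachability: Two Clocks and No Equality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study parametric timed automata whose guards use only the strict comparisons $<$ and $>$. We prove that their emptiness problem is undecidable with two clocks, and that it stays undecidable when the guards are slightly enlarged or shrunk. The best previous result for such guards used five clocks, and the recent undecidability proof for two clocks rests on equality. In fact, the projections of the solution sets of these two-clock automata are exactly the effectively open sets. We then give a condition that restores decidability. On the valuations where distinct timing bounds differ by a fixed factor $1+\varepsilon$, the solution set is semilinear and can be computed, for any number of unbounded real parameters. This fails with three clocks. The undecidability proof renormalizes the imprecise orbits of an interval translation map.

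## 1. Introduction

A parametric timed automaton compares its clocks with unknown constants. The *emptiness* problem asks whether some valuation of these parameters makes a given state reachable. The *synthesis* problem asks for all such valuations.

Alur, Henzinger and Vardi [2] showed that emptiness in discrete time is decidable with one parametric clock and undecidable with three. With two clocks and a single parameter it is decidable [7, 10]. Tan and Wang [17] recently closed the gap by proving undecidability with two clocks and two parameters. We refer to [3] for a survey of the earlier work.

Every edge in the construction of [17] tests a clock for equality. No physical device can do this, and equality is often the only obstacle to decidability in real-time verification. The standard example is the logic MITL [1]. In the parametric setting, Bruyère and Raskin [6] studied TCTL over automata with one parametric clock. They proved that model-checking is undecidable with equality in the formula, and decidable for a fragment without it. On the other hand, Doyen [9] proved that emptiness is undecidable in dense time for *open* automata, whose guards are all strict, using five clocks. To our knowledge this number has not been lowered. Does removing equality make two clocks tractable?

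Let us look at an example. A task is repeated, and a clock $x$ is reset at each completion under the guard $\theta_1<x<\theta_2$. A second clock $y$ is never reset. An error occurs if a completion takes place when $\theta_3<y<\theta_4$. The error is reachable iff
$$\theta_1<\theta_2,\qquad \theta_3<\theta_4,\qquad n\theta_1<\theta_4\ \text{ and }\ \theta_3<n\theta_2\ \text{ for some integer } n\ge 1 .$$
This condition resembles divisibility, and it is not a finite combination of linear inequalities. Suppose however that $\theta_2\ge(1+\varepsilon)\theta_1$. Then the windows $(n\theta_1,n\theta_2)$ overlap for $n>1/\varepsilon$, and finitely many linear inequalities suffice.

We show that both sides of this example are general.

- **Removing equality is not enough.** Emptiness is undecidable for open automata with two clocks and a fixed number of parameters. This holds for real, rational or integer parameters, in dense or discrete time, and under small perturbations of the guards (Theorem 3.2). Two clocks define, up to projection, every set that open automata with any number of clocks can define (Theorem 3.1).
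- **A fixed relative gap is enough.** Call a valuation $\varepsilon$-separated if any two distinct timing bounds differ by a factor at least $1+\varepsilon$. On these valuations, synthesis for open two-clock automata has an exact semilinear solution (Theorem 3.9). This fails with three clocks (Theorem 3.11).

With a single clock, only the order of the bounds matters. The emptiness problem for open automata is therefore classified as follows.

| clocks | all valuations | $\varepsilon$-separated valuations |
|---|---|---|
| 1 | decidable | decidable |
| 2 | **undecidable** | **decidable** |
| 3 or more | undecidable | **undecidable** for some $\varepsilon$ |

Our undecidability proof obtains multiplication from divisibility and a polynomial upper bound. This idea goes back to Kosovskii [11] and Lipshitz [12]. Tan and Wang [17] obtain such a bound from two growth rates in the renormalization of an interval exchange, and our proof has the same overall plan. Matrices commuting with a cubic companion matrix, which we also use, appear in the work of Mansutti and Starchak on word equations [13].

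Those proofs follow exact integer orbits. In our setting every step makes an error, the errors accumulate, and nothing forces them to be small in the first place. An interval exchange preserves length, so it has no attracting region to contain these errors. We use instead a non-invertible map of Boshernitzan and Kornfeld [4], together with its renormalization by Bruin and Troubetzkoy [5]. The new point is that its attracting regions survive errors at every scale. This allows an automaton to force its own errors to be small.

Section 2 presents the model and the problems. Section 3 proves the results stated above, except for one proposition, which is proved in Section 4. Section 5 concludes.

## 2. Automata Without Equality

### 2.1. Open parametric timed automata

**Definition 2.1.** An *open parametric timed automaton* $\mathsf A$, or *automaton* for short, consists of a finite set $Q$ of states with an initial and a final state, a finite set of clocks, a finite set $\Theta$ of parameters, and a finite set of edges. An edge has a source, a target, a set of clocks to reset, and a guard. A *guard* is a conjunction of atoms $x<\theta$ and $x>\theta$, where $x$ is a clock and $\theta$ is a parameter or a positive integer. The automaton is *constant-free* if only parameters occur.

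**Definition 2.2.** A *valuation* is a map $v:\Theta\to\mathbb R_{>0}$. A *run* under $v$ starts in the initial state with all clocks at $0$. Each step lets a real delay $d\ge0$ elapse, takes an edge whose guard then holds, and performs its resets. The run is *accepting* if it ends in the final state. The *solution set* $V(\mathsf A)$ is the set of valuations that have an accepting run.

For a real $\Delta$, we obtain $\mathsf A_\Delta$ from $\mathsf A$ by replacing each $x<\theta$ by $x<\theta+\Delta$ and each $x>\theta$ by $x>\theta-\Delta$. This enlarges the guards if $\Delta>0$, as in [8], and shrinks them if $\Delta<0$.

**Definition 2.3.** The *thresholds* of $\mathsf A$ under $v$ are the values of its parameters and the constants in its guards. The valuation $v$ is *$\varepsilon$-separated* if any two thresholds $c<c'$ satisfy $c'\ge(1+\varepsilon)c$.

### 2.2. Problems

The *emptiness problem* asks whether $V(\mathsf A)=\varnothing$. The *synthesis problem* asks for a description of $V(\mathsf A)$ in a decidable formalism.

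A set of real vectors is *semilinear* if it is a finite Boolean combination of linear inequalities with rational coefficients. By effective quantifier elimination, these are the sets definable in the first-order theory of $(\mathbb R,+,<,1)$. A set is *effectively open* if it is the union of a recursively enumerable (r.e.) family of open boxes with rational corners. A *cone* is a set closed under multiplication by positive reals.

### 2.3. Comments

1. The delays of a run can be perturbed, since all guards are strict. In particular they can be made positive.
2. Let $\mathsf A$ be constant-free. Along a fixed path, the guards are strict homogeneous inequalities in the parameters and the delays. A solution can be made rational and then scaled. So if $V(\mathsf A)\ne\varnothing$, there is an accepting run with integer parameters and integer delays that satisfies every guard with any prescribed margin. Dense and discrete time thus give the same emptiness problem. In particular, the discrete-time rewriting of $x=\theta$ as $\theta-1<x<\theta+1$ is not available.
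3. Allowing parameters to be $0$ would not affect undecidability of emptiness, since a first edge with guard $x<\theta$ forces $\theta>0$.

## 3. Decision Problems

We begin by stating the negative results.

**Theorem 3.1.** *For a set $S\subseteq\mathbb R_{>0}^k$, the following are equivalent, and the translations are effective.*

1. *$S$ is effectively open.*
2. *$S$ is a projection of $V(\mathsf A)$ for some automaton $\mathsf A$.*
3. *$S$ is a projection of $V(\mathsf A)$ for some automaton $\mathsf A$ with two clocks.*

**Theorem 3.2.** *There is a number $k$ such that no algorithm, given a constant-free automaton $\mathsf A$ with two clocks and $k$ parameters, distinguishes the following two cases.*

- (Y) *For every $\Delta>0$, the automaton $\mathsf A_{-\Delta}$ has an accepting run with integer delays under some integer valuation.*
- (N) *For every valuation $v$, there is $\Delta>0$ such that $\mathsf A_\Delta$ has no accepting run under $v$.*

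*In particular, emptiness is undecidable for these automata, with real, rational or integer parameters, in dense or discrete time.*

Nonemptiness is expressed by a formula $\exists\theta_1\cdots\exists\theta_k\,\exists\Diamond\sigma$, which belongs to the decidable fragment of [6]. So the decidability theorem of [6] does not extend to a second parametric clock, even if equality is removed from the automaton as well as from the formula.

### 3.1. Register systems

It is convenient to work with one real register that is updated imprecisely. A *form* is a homogeneous linear form with rational coefficients.

**Definition 3.3.** A *register system* over a finite set of real variables is a finite directed graph with initial and final vertices. Each vertex $s$ carries an interval $(\gamma_s,\gamma'_s)$ and each edge $e$ carries an interval $(\alpha_e,\alpha'_e)$, whose endpoints are forms.

Given values for the variables, a *walk* is a path $s_0e_1s_1\cdots e_ns_n$ from an initial to a final vertex, together with reals $z_0,\dots,z_n$ such that
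$$z_j\in(\gamma_{s_j},\gamma'_{s_j}),\qquad z_j-z_{j-1}\in(\alpha_{e_j},\alpha'_{e_j}).$$
Its *slack* is the least distance from one of these numbers to an endpoint of its interval. A set is *definable* if it is a projection of the set of values for which some fixed register system has a walk.

The set $\{\alpha>0\}$ is defined by one vertex carrying $(0,\alpha)$. Definable sets are closed under existential quantification and under substitution of forms for variables. They are also closed under intersection: join the final vertices of one system to the initial vertices of the other by edges carrying $(-u,u)$, where $u$ is a new quantified variable. We use these facts freely.

**Lemma 3.4.** *Let $m,n\ge1$. An inequality $\theta_1+\dots+\theta_m<\theta'_1+\dots+\theta'_n$ between parameters, with repetitions allowed, can be checked by a constant-free automaton with two clocks and no further parameter. If the check succeeds with guards enlarged by $\Delta$, then the inequality holds up to an error $(m+n)\Delta$.*

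*Proof.* Start with both clocks at $0$. One chain of edges tests $x>\theta_i$ and resets $x$, for $i=1,\dots,m$. Another tests $y<\theta'_j$ and resets $y$, for $j=1,\dots,n$. The chains are interleaved arbitrarily, and their last edges are merged into one. The total duration can be any number strictly between the two sums, and no other. Enlargement changes each of the $m+n$ bounds by $\Delta$. ∎

Every strict inequality between forms in the parameters can be put in this shape, by clearing denominators and adding a parameter to both sides.

**Lemma 3.5.** *Given a definable set $S\subseteq\mathbb R_{>0}^k$, one can construct a constant-free two-clock automaton $\mathsf A$ with parameters $\theta=(\theta_1,\dots,\theta_k)$ and $\psi$ such that:*

1. *if $\theta\in S$, then $(\theta,\psi)\in V(\mathsf A)$ for some $\psi$;*
2. *if $\theta\notin S$, then for every $\psi$ there is $\Delta>0$ such that $\mathsf A_\Delta$ has no accepting run under $(\theta,\psi)$.*

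*Proof.* Write each quantified variable of the register system as a difference of two parameters. Introduce parameters $W,\rho,\ell,\ell'$, parameters $g_s,g'_s$ for each vertex, and parameters $a_e,a'_e$ for each edge. The automaton first checks, by Lemma 3.4, the conditions
$$g_s-W>\gamma_s+\rho,\qquad g'_s-W<\gamma'_s-\rho,\qquad a_e-\ell'>\alpha_e+\rho,\qquad a'_e-\ell<\alpha'_e-\rho. \tag{1}$$

A register value $z$ is represented by $x=0$ and $y=W+z$. An initial vertex $s$ is entered by an edge with guard $g_s<y<g'_s$ that resets $x$. An edge $e$ from $s$ to $s'$ is simulated by two edges:

- the first has guard $\ell<y<\ell'$ and resets $y$;
- the second has guard $a_e<x<a'_e\ \wedge\ g_{s'}<y<g'_{s'}$ and resets $x$.

From each final vertex, an unguarded edge leads to the final state. If the first of the two edges is taken when $y=L$ and the second when $x=L'$, then the register increases by exactly $L'-L$.

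For (2), fix a valuation and let $\Delta$ be small enough compared with $\rho$. An accepting run of $\mathsf A_\Delta$ shows that the conditions (1) hold with $\rho/2$ in place of $\rho$. As $2\Delta<\rho/2$, the successive register values form a walk. Hence $\theta\in S$.

For (1), take a walk, let $4\rho$ be less than its slack, and let $W$ be large. Put
$$\ell=2W-\rho,\quad \ell'=2W+\rho,\quad g_s=W+\gamma_s+2\rho,\quad g'_s=W+\gamma'_s-2\rho,$$
$$a_e=2W+\alpha_e+3\rho,\quad a'_e=2W+\alpha'_e-3\rho.$$
These values are positive and satisfy (1). A step from $z$ to $z'$ is simulated with $L=2W$ and $L'=2W+z'-z$. The two delays are $W-z$ and $W+z'$, which are positive. ∎

### 3.2. Undecidability with two clocks

We need two definable relations. The first is an imprecise divisibility.

**Lemma 3.6.** *There is a definable relation $\mathrm{Div}(a,b,\delta)$ with the following properties. It holds if $a,\delta>0$ and $b=ka$ for an integer $k\ge1$. If it holds, then $|b-ka|\le3k\delta$ for some integer $k\ge1$.*

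*Proof.* Take an initial vertex carrying $(-\delta,\delta)$, a middle vertex carrying $(0,b)$, and a final vertex carrying $(b-\delta,b+\delta)$. Put edges from each of the first two vertices to each of the last two, all carrying $(a-\delta,a+\delta)$. If $b=ka$, the values $z_j=ja$ form a walk. Any walk with $k$ edges gives $|b-ka|<(k+2)\delta$. ∎

This relation says nothing when $\delta$ is large. The second relation forces one quantity to be much smaller than the others. It is the core of the paper, and we construct it in Section 4.

**Proposition 3.7.** *There are a definable relation $U\subseteq\mathbb R_{>0}^3$ and an integer $C\ge1$ such that:*

1. *if $U(p,q,r)$, then $pr^3\le Cq^4$;*
2. *if $0<q\le p$ and $0<pr\le q^2$, then $U(p,q,r)$.*

We use $U$ twice: to make the errors small, and to obtain squaring from divisibility.

**Proposition 3.8.** *Every effectively open cone $S\subseteq\mathbb R_{>0}^k$ is definable, effectively from an enumeration of its boxes.*

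*Proof.* Let $R$ be the set of tuples $(n_1,\dots,n_k)$ of positive integers such that $\prod_i[n_i-1,n_i+1]\subseteq S$. By compactness, $R$ is r.e. Since $S$ is an open cone,
$$\theta\in S\iff \exists e>0\ \exists n\in R\ \ \forall i\ \ |\theta_i-n_ie|<e. \tag{2}$$
Moreover, if $\theta\in S$, the right-hand side can be satisfied with $|\theta_i-n_ie|\le e/2$, by taking $e$ small and rounding.

*First step: an integer system.* By the Davis–Putnam–Robinson–Matiyasevich theorem [14], every r.e. set is effectively a projection of the set of positive integer solutions of a polynomial equation. Products can be expressed by squares. So $R$ is a projection of the positive solutions of a finite system of linear equations with integer coefficients and equations $n'=n^2$. Using $(n+c)^2=n^2+2cn+c^2$, we may assume that the linear equations force $n>288\cdot32C$ in each equation $n'=n^2$.

For such $n$, the equation $n'=n^2$ is equivalent to
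$$n'\le32Cn^4\quad\text{and}\quad (n+j)\mid(n'-j^2)\ \text{ for } j=0,\dots,4. \tag{3}$$
Clearly $n'=n^2$ implies (3). Conversely, (3) makes $n'-n^2$ a multiple of the least common multiple of $n,\dots,n+4$. This number is at least $n^5/288$, because $\gcd(n+i,n+j)$ divides $j-i$ and $\prod_{0\le i<j\le4}(j-i)=288$. Since $|n'-n^2|\le32Cn^4<n^5/288$, we get $n'=n^2$.

Replace each squaring by (3), with new variables for $n+j$ and $n'-j^2$. The resulting system, in variables $n_1,\dots,n_m$, consists of linear equations, divisibilities $n_i\mid n_j$, and bounds $n_j\le32Cn_i^4$. In every solution, each bound is satisfied with $n_j=n_i^2$.

*Second step: a real system.* We represent $n_i$ by a real $u_i$ close to $n_ie$. Choose an integer $M\ge100$ larger than $24$ times the sum of the absolute values of the coefficients in each linear equation. Quantify existentially over $e,X,\delta,r_1,r_2,r_3,u_1,\dots,u_m$, and require:

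- (a) $0<e<X$, and $e/2<u_i<X$ for all $i$;
- (b) $U(X,e,r_1)$, $U(X,r_1,r_2)$, $U(X,r_2,r_3)$ and $0<\delta<r_3/(C^2M)$;
- (c) $\mathrm{Div}(e,u_i,\delta)$ for all $i$;
- (d) $|\sum_ic_iu_i-c_0e|<e/2$ for each equation $\sum_ic_in_i=c_0$;
- (e) $\mathrm{Div}(u_i,u_j,\delta)$ for each divisibility $n_i\mid n_j$;
- (f) $U(u_j,u_i,e)$ for each bound $n_j\le32Cn_i^4$;
- (g) $|\theta_i-u_i|<2e/3$ for $i\le k$.

These conditions describe a definable set of vectors $\theta$. We show that it is $S$.

Let $\theta\in S$. Choose $e$ and $n$ as after (2), extend $n$ to a solution of the integer system, and put $u_i=n_ie$. Take $X$ large, $r_1=e^2/X$, $r_2=r_1^2/X$, $r_3=r_2^2/X$, and $\delta$ small. All the conditions hold.

Conversely, assume (a)–(g). The relation $U(p,q,r)$ implies $r/p\le C^{1/3}(q/p)^{4/3}$. Applying this three times gives
$$r_3/X\le C^{37/27}(e/X)^{64/27}\le C^2(e/X)^2,\qquad\text{hence}\qquad \delta<\frac{e^2}{MX}<\frac eM.$$
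Suppose that $\mathrm{Div}(a,b,\delta)$ holds with $a>e/2$ and $b<X$, and let $h$ be the integer given by Lemma 3.6. Since $3\delta\le a/2$, we have $ha\le2X$. Therefore
$$|b-ha|\le3h\delta\le12X\delta/e\le12e/M.$$

By (c), there are thus positive integers $n_i$ with $|u_i-n_ie|\le3n_i\delta\le12e/M$. In particular $n_ie/2\le u_i\le2n_ie$. We check that they solve the integer system.

- By (d) and the choice of $M$, each linear equation holds with an error less than $1$, hence exactly.
- For (e), let $h$ be the integer of Lemma 3.6. Then $hu_i\le2X$, so $hn_i\le4X/e$, and
$$|n_j-hn_i|\,e\le|n_je-u_j|+|u_j-hu_i|+3hn_i\delta\le36e/M<e.$$
So $n_j=hn_i$.
- From (f) we get $u_je^3\le Cu_i^4$, so $n_j\le32Cn_i^4$.

Hence $(n_1,\dots,n_k)\in R$. Finally (g) gives $|\theta_i-n_ie|<e$, and $\theta\in S$ by (2). ∎

*Proof of Theorem 3.1.* Clearly (3) implies (2). Assume (2). The valuations that have a run along a given path form an open semilinear set, computed by eliminating the delays. Its projection is also open and semilinear. Enumerating the paths to the final state, and the rational boxes inside these projections, gives (1).

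Assume (1). The cone $\{(t,t\theta):t>0,\ \theta\in S\}$ is effectively open. Apply Proposition 3.8 and Lemma 3.5 to it, and replace the parameter $t$ by the constant $1$. This gives (3). ∎

*Proof of Theorem 3.2.* Fix an undecidable r.e. set $H$ of positive integers, and let
$$S_H=\{(\theta_0,\theta_1)\in\mathbb R_{>0}^2:\ |\theta_1/\theta_0-n|<1/3\text{ for some }n\in H\}.$$
Proposition 3.8 and Lemma 3.5 give one automaton for this cone. Given $n\geq 1$, let $\mathsf A^n$ be this automaton preceded by a check of
$$(3n-1)\theta_0<3\theta_1<(3n+1)\theta_0. \tag{4}$$
The number of parameters does not depend on $n$.

If $n\in H$, then $V(\mathsf A^n)\neq\varnothing$, and (Y) holds by Comment 2. Let $n\notin H$, and fix a valuation. If $(\theta_0,\theta_1)\notin S_H$, Lemma 3.5 provides the required $\Delta$. Otherwise $|\theta_1/\theta_0-n|>2/3$, so the enlarged check of (4) fails for small $\Delta$. Thus (N) holds. ∎

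*Remark.* The infimum of a parameter over a nonempty solution set cannot even be approximated within a constant factor. Indeed, for any integer $K>1$, apply Theorem 3.1 to the set that equals $(1,\infty)$ if $n\in H$ and $(K,\infty)$ otherwise. This set is effectively open, uniformly in $n$.

### 3.3. Decidability for separated valuations

The previous construction needs guards whose two bounds are extremely close. With two clocks, this is the only source of undecidability.

**Theorem 3.9.** *Given a two-clock automaton $\mathsf A$ and a rational $\varepsilon>0$, the set of $\varepsilon$-separated valuations in $V(\mathsf A)$ is semilinear and can be computed.*

*Proof.* We bound the number of intervals needed to describe the reachable configurations, and then quantify over their endpoints. In this proof, *bounded* means at most a number computable from $\mathsf A$ and $\varepsilon$, independently of the valuation.

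*Normalization.* We treat each of the finitely many orderings of the thresholds separately. Let the distinct thresholds be $c_1<\dots<c_m$. Put $c_0=0$, $c_{m+1}=\infty$ and $J_i=(c_i,c_{i+1})$.

By Comment 1, we may restrict to runs in which no clock equals $0$ or a threshold when an edge is taken. After splitting edges, every guard is then a *box* $x\in J_i\wedge y\in J_j$. We may also assume that the edges entering the final state reset both clocks.

A *segment* is a path in which the last edge, and no other, resets a clock. A cycle without resets can be deleted from a run. So we need only the finitely many segments with at most $|Q|$ edges. We discard those along which an index of the boxes decreases, since they cannot be executed.

Let $\mathcal R$ be the set of configurations reachable from the initial one by sequences of segments. They have the form $(s,0,z)$ or $(s,z,0)$, so $\mathcal R$ consists of $2|Q|$ subsets of $\mathbb R_{\ge0}$.

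*Claim. Each of these subsets has a bounded number of connected components.*

By symmetry we consider the configurations $(s,0,z)$ with $z>0$. Since the last reset of $y$, or since the start, the run has executed an *entry* segment from some $(z_0,0)$ to some $(0,z_1)$. It has then executed further segments that reset only $x$.

*Entry segments.* Fix an entry segment with last box $J_i\times J_j$. Suppose it can be executed from $(z_0,0)$, with its edges taken at times $t_1\le\dots\le t_l$. Then it can be executed with any total duration
$$t\in J_j\cap(J_i-z_0).$$
To see this, take the earlier edges at the times $\min(t_h,t)$. The upper bounds still hold. The lower bounds hold because the indices of the boxes do not decrease.

The values $z_1$ produced by this segment therefore form a union of intervals $J_j\cap(J_i-z_0)$. Such an interval either shares an endpoint with $J_j$, or equals $J_i-z_0$ with $c_{i+1}<\infty$. In the second case it lies in $(0,c_{i+1})$, and by separation its length is at least $c_{i+1}\varepsilon/(1+\varepsilon)$. So the union has at most $3+1/\varepsilon$ components.

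*Further segments.* The clock $y$ now increases, so at most $m$ segments move it to another interval $J_j$. Each segment relates the old and the new value of $y$ by a convex relation. It therefore maps intervals to intervals.

The remaining segments form at most $m+1$ groups, and during each group $y$ stays in one interval $J_j$. Consider a segment whose boxes all have $y$-interval $J_j$, and whose last $x$-interval is $J_i$. It leads from $z\in J_j$ to $z'$ exactly when $z'\in J_j$ and $z'-z\in J_i$. So the groups from a state $s$ to a state $s'$ map a set $Z\subseteq J_j$ to $(Z+D)\cap J_j$. Here $D$ is the union, over the paths from $s$ to $s'$ in a finite graph labelled by the intervals $J_i$, of the sums of the labels.

The vectors that count the labels along these paths form a computable finite union of linear sets [16]. Hence $D$ is a union of boundedly many sets
$$F_0+F_1^*+\dots+F_l^*,\qquad\text{where } F^*=\{0\}\cup F\cup(F+F)\cup\cdots,$$
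with $l$ bounded. The set $F_0$ is an interval or $\{0\}$. Each other $F_h$ is a nonempty sum of intervals $J_i$. By separation it is an interval $(\alpha,\beta)$ with $\beta\ge(1+\varepsilon)\alpha$.

The intervals $(n\alpha,n\beta)$ and $((n+1)\alpha,(n+1)\beta)$ overlap for $n>1/\varepsilon$. So $F_h^*$ has at most $2+1/\varepsilon$ components. A sum of two sets with $a$ and $b$ components has at most $ab$ components. Thus $D$ has boundedly many components. There are boundedly many choices for the entry segment, the interval-changing segments and the end states of the groups, so the claim follows.

*Conclusion.* Let $B$ be the bound of the claim. An $\varepsilon$-separated valuation lies outside $V(\mathsf A)$ iff there are $2|Q|$ sets, each a union of at most $B$ intervals, that contain the initial configuration, are closed under all segments, and contain no configuration of the final state. Indeed, any such family contains $\mathcal R$, and $\mathcal R$ is such a family when the final state is unreachable.

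With variables for the endpoints, this is a first-order formula over $(\mathbb R,+,<,1)$ whose free variables are the parameters. Quantifier elimination completes the proof. ∎

**Corollary 3.10.** *Let $\mathsf A$ be a two-clock automaton.*

1. *Over $\varepsilon$-separated real, rational or integer valuations, emptiness is decidable and synthesis is solvable.*
2. *Membership in $V(\mathsf A)$ is decidable for all valuations with real algebraic values.*
3. *The volume of $V(\mathsf A)\cap(0,1]^\Theta$ can be computed to any precision.*

*Proof.* For (1), use the theorem, together with Presburger arithmetic in the integer case. For (2), every algebraic valuation is $\varepsilon$-separated for a computable $\varepsilon$. For (3), take $\varepsilon$ small enough to separate the constants from each other. A valuation in $(0,1]^\Theta$ that is not $\varepsilon$-separated then lies within $\varepsilon$ of one of finitely many fixed hyperplanes. ∎

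Item (2) contrasts with Miller's theorem [15] that reachability is undecidable for general timed automata with irrational constants.

### 3.4. A third clock

A third clock can compare a clock with a sum of two parameters. This defeats separation.

**Theorem 3.11.** *There is a rational $\varepsilon>0$ for which it is undecidable whether the solution set of a constant-free three-clock automaton contains an $\varepsilon$-separated valuation.*

*Proof.* Take a register system defining $S_H$. By doubling its vertices, assume that it has no self-loops. Write each of its variables as $\theta-2\theta'$ with two new parameters, and introduce a parameter $W_s$ for each vertex.

An *action* $[x>P,\ y<P']$ uses three new parameters $\pi,\pi',P'$, and $P$ stands for $\pi+\pi'$. It consists of an edge with guard $x>\pi$ that resets the third clock $u$, followed by an edge with guard $u>\pi'\wedge y<P'$. When it ends, $x>P$ and $y<P'$. Conversely, it can end at any instant where these inequalities hold, provided that $x\le\pi$ when it starts. We use such actions with either clock in either position.

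At vertex $s$, the register value $z$ is represented by $x=0$ and $y=W_s+z$. An initial vertex is entered by an unguarded edge that resets $x$. Each vertex $s$ performs its own two actions
$$[y>P_1,\ x<P_1'],\qquad [x>P_2,\ y<P'_2].$$
Each edge $e$ from $s$ to $s'$ performs its own action $[y>P_3,\ y<P'_3]$ and resets $y$, then $[x>P_4,\ x<P'_4]$ and resets $x$. Beforehand, the automaton checks (4) for the input $n$, and, with $d=W_{s'}-W_s$, the conditions
$$P_1-P_1'>W_s+\gamma_s,\quad P_2'-P_2<W_s+\gamma'_s,\quad P_4-P_3'>d+\alpha_e,\quad P_4'-P_3<d+\alpha'_e.$$
As in Lemma 3.5, an accepting run yields a walk, and then $n\in H$.

Conversely, let $n\in H$. Take a walk for $(\theta_0,\theta_1)=(1,n)$, and let $3\rho$ be less than its slack. Give each of $W_s,P_1',P_2,P_3,\pi',\theta'$ a value $cT$, where $T$ is large and the coefficient $c$ is close to $1,1,2,4,\tfrac12,1$ respectively. Determine the parameters $\theta$ from the values of the variables, and put
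$$P_1=P_1'+W_s+\gamma_s+\rho,\qquad P_2'=P_2+W_s+\gamma'_s-\rho,\qquad P_3'=P_3+\rho,$$
$$P_4=P_3+d+\alpha_e+2\rho,\qquad P_4'=P_3+d+\alpha'_e-\rho.$$
All checks succeed. The walk can be followed by ending the third action at $y=P_3+\rho/2$. The four actions end when $x$ is about $T,2T,3T,4T$, and their first edges occur about $T/2$ earlier, so all delays are positive.

Every parameter equals $cT+O(1)$ for some $c>0$. These leading coefficients are pairwise distinct linear functions of the freely chosen ones. Here we use the absence of self-loops to distinguish $P'_3$ from $P'_4$. We can therefore fix the coefficients once, independently of $n$, so that they are all different. For a fixed $\varepsilon$ and all large $T$, the valuation is then $\varepsilon$-separated. ∎

## 4. Imprecise Orbits

This section proves Proposition 3.7 in three stages. We first build a test whose answer is decided after an arbitrary number of renormalizations and tolerates errors. We then use it to define linear inequalities with certain irrational coefficients. These inequalities give access to two eigendirections of the renormalization, and comparing their growth rates gives $U$. Throughout, $\|\cdot\|$ is the maximum norm.

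### 4.1. Renormalization

Let $\mathcal C$ be the cone of triples $\omega=(a,b,c)$ with $0<a<b<c$. To $\omega$ we associate three intervals and three translations:
$$I_1=[0,a],\ \ t_1=c-a;\qquad I_2=[a,b],\ \ t_2=-a;\qquad I_3=[b,c],\ \ t_3=-b.$$
Up to reflection, this is the family of maps studied in [4, 5]. We use one branch of its renormalization, given by the linear map and the substitution
$$N(a,b,c)=(a+2b-c,\ a,\ b),\qquad \chi(1)=13,\quad\chi(2)=133,\quad\chi(3)=2.$$
The characteristic polynomial of $N$ is the irreducible polynomial $f(\xi)=\xi^3-\xi^2-2\xi+1$, with roots
$$\lambda\approx0.44504,\qquad\mu\approx-1.24698,\qquad\nu\approx1.80194.$$

Define
$$\mathrm{gap}(\omega)=\min(a,\ b-a,\ c-b),\qquad g(\omega)=\min(a,\ c-a-2b,\ 3b-c),$$
and let $\mathcal H=\{\omega:g(\omega)>0\}$. On $\mathcal H$ we have $\mathrm{gap}\ge g$, because $b-a=(c-a-2b)+(3b-c)$ and $c-b>a$. Also $N^{-1}(a',b',c')=(b',\,c',\,b'+2c'-a')$. It follows that
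$$N\omega\in\mathcal C\ \Longrightarrow\ \omega\in\mathcal C\ \text{ and }\ \mathrm{gap}(\omega)\ge\mathrm{gap}(N\omega). \tag{5}$$

We measure errors with the weights $(w_1,w_2,w_3)=(\nu^2-2,\ \nu,\ 1)$, which lie in $[1,2]$. They satisfy
$$w_1+w_3=\nu w_1,\qquad w_1+2w_3=\nu w_2,\qquad w_2=\nu w_3. \tag{6}$$
That is, the total weight of the word $\chi(i)$ is $\nu w_i$.

**Definition 4.1.** Let $\omega\in\mathcal C$ and $\delta>0$. Consider a nonempty word $i_0\cdots i_{n-1}$ over $\{1,2,3\}$ together with reals $z_0,\dots,z_n$. Its *type* is the last letter.

It is an *exact orbit* if $z_0=0$, and $z_j\in I_{i_j}$ and $z_{j+1}=z_j+t_{i_j}$ for all $j<n$. It is a *$\delta$-loop* if $|z_0|,|z_n|\le4\delta$ and, for all $j<n$,
$$\mathrm{dist}(z_j,I_{i_j})\le4\delta,\qquad|z_{j+1}-z_j-t_{i_j}|\le w_{i_j}\delta.$$

**Lemma 4.2.** *Let $\omega\in\mathcal C$, and suppose that $a$, $c-a-b$ and $3b-c$ are at least $12\delta$. Then the word of a $\delta$-loop is a concatenation of blocks $13$, $133$ and $2$, and the last block is not $13$. If $g(\omega)\ge12\delta$, then every $\delta$-loop has type $2$.*

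*Proof.* The letters $2$ and $3$ require $z\ge a-4\delta>4\delta$, so the first letter is $1$. The following estimates give the remaining restrictions.

- After $1$, we have $z\ge c-a-6\delta\ge b+6\delta$. So the word continues, with the letter $3$.
- After $2$, we have $z\le b-a+6\delta\le b-6\delta$. So the next letter is not $3$.
- After $33$, we have $z\le c-2b+6\delta\le b-6\delta$. So the next letter is not $3$.
- After $13$, we have $z\ge c-a-b-7\delta>4\delta$. So the word does not end there.

If $g(\omega)\ge12\delta$, the hypothesis of the lemma holds. In addition, after $133$ we have $z>c-a-2b-8\delta\ge4\delta$. So the last block is $2$. ∎

The next lemma shows that renormalization multiplies the error by exactly $\nu$, which is also the largest eigenvalue of $N$. Both later stages depend on this equality.

**Lemma 4.3.** *Let $N\omega\in\mathcal C$.*

1. *Applying $\chi$ to an exact orbit for $N\omega$ gives an exact orbit for $\omega$ with the same last value.*
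2. *If $\mathrm{gap}(N\omega)\ge12\delta$, then a $\delta$-loop for $\omega$ gives a $\nu\delta$-loop for $N\omega$.*

*In both cases the types $2$ and $3$ are exchanged.*

*Proof.* Put $a'=a+2b-c$, so that $0<a'<a$ and $c>2b$. The intervals of $N\omega$ are $[0,a']$, $[a',a]$ and $[a,b]$. Its translations are $c-a-b$, $c-a-2b$ and $-a$. These are the total translations of the words $13$, $133$ and $2$ for $\omega$.

(1) The letter $1$ sends $[0,a']$ onto $[c-a,2b]\subseteq I_3$. It sends $[a',a]$ onto $[2b,c]\subseteq I_3$, which the letter $3$ sends onto $[b,c-b]\subseteq I_3$. Finally $[a,b]=I_2$. So each step for $N\omega$ is realized by the corresponding block.

(2) We have $c-a-b=b-a'>b-a$ and $3b-c=b-a+a'>b-a$. By (5), Lemma 4.2 applies. Replace each block $\chi(i)$ by the letter $i$, and keep only the values at the boundaries between blocks. By (6), the error of the new step $i$ is at most $w_i\nu\delta$.

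It remains to locate the value $z$ at the start of each block.

- For a block $2$, it is within $4\delta$ of $[a,b]$.
- For a block $133$, we have $z\le a+4\delta$. The condition on the second $3$ gives $z+(c-a-b)+3\delta\ge b-4\delta$, that is, $z\ge a'-7\delta$.
- For a block $13$, we have $z\ge-4\delta$. The block is followed by $1$ or $2$, so $z+(c-a-b)-3\delta\le b+4\delta$, that is, $z\le a'+7\delta$.

Since $7<4\nu$, we obtain a $\nu\delta$-loop. The statement on types follows from the last letters of $\chi(2)$ and $\chi(3)$. ∎

**Proposition 4.4.** *There is a definable relation $\mathrm{Test}(\omega,\delta)$ such that, for all $\omega,\omega'\in\mathbb R^3$, $\delta>0$ and $n\ge0$:*

1. *if $n$ is even and $g(N^n\omega)\ge12\nu^n\delta$, then $\mathrm{Test}(\omega,\delta)$ fails;*
2. *if $n$ is odd, $N^n\omega'\in\mathcal H$ and $\|\omega-\omega'\|\le\delta/4$, then $\mathrm{Test}(\omega,\delta)$ holds.*

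*Proof.* The register system has vertices $1,2,3$, carrying the open intervals obtained by moving the endpoints of $I_1,I_2,I_3$ outwards by $\delta$. It also has an initial and a final vertex, both carrying $(-\delta,\delta)$.

From each vertex $i$ there are edges to $1,2,3$ carrying $(t_i-\delta,t_i+\delta)$. The initial vertex has the same outgoing edges as vertex $1$. The final vertex is entered only from vertex $3$, by an edge carrying $(t_3-\delta,t_3+\delta)$. For $\omega\in\mathcal C$, a walk is thus a $\delta$-loop of type $3$.

(1) By (5), $\mathrm{gap}(N^j\omega)\ge12\nu^j\delta$ for all $j\le n$. Applying Lemma 4.3 $n$ times turns a walk into a $\nu^n\delta$-loop of type $3$ for $N^n\omega$. This contradicts Lemma 4.2.

(2) Write $N^n\omega'=(a,b,c)$ and $s=c-a-2b$. Then $s>0$ and $a+s<b$. From $z\in[0,a)$, the word $133$ can be followed exactly and leads to $z+s$. From $z\in[a,a+s)$, the letter $2$ leads to $z-a$. Together these moves form the rotation by $s$ modulo $a+s$.

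The orbit of $0$ under a rotation is periodic or dense. So it returns to $[0,\min(s,\delta/2))$, and the move that enters this interval is the letter $2$. We have found an exact orbit of type $2$ for $N^n\omega'$.

As $n$ is odd, Lemma 4.3 gives an exact orbit of type $3$ for $\omega'$ that ends in $[0,\delta/2)$. Passing from $\omega'$ to $\omega$ changes the endpoints of the intervals by at most $\delta/4$ and the translations by at most $\delta/2$. So this orbit is a walk for $(\omega,\delta)$. ∎

### 4.2. Irrational inequalities

For each root $\xi$ of $f$, the vector $e_\xi=(\xi^2,\xi,1)$ is an eigenvector of $N$ with eigenvalue $\xi$. We write
$$\omega=p(\omega)\,e_\lambda+q(\omega)\,e_\mu+r(\omega)\,e_\nu.$$
Put $\kappa=|\mu|/\lambda\approx2.802$ and $\tau=\nu/\lambda\approx4.049$. We will use the inequalities
$$1<\kappa<\tau<\kappa^2,\qquad\kappa^4<\tau^3.$$
We also need two points of $\mathcal H$, one in each expanding direction from $e_\lambda$:
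$$e_\lambda-0.03\,e_\nu\approx(0.101,\,0.391,\,0.970),\qquad e_\lambda+0.06\,e_\mu\approx(0.291,\,0.370,\,1.060). \tag{7}$$
The values of $g$ at these points are approximately $0.087$ and $0.028$.

**Lemma 4.5.** *There are a definable relation $Z(\omega,\delta)$ and a constant $C_0$ such that:*

1. *$Z(\omega,\delta)$ implies $|r(\omega)|\le C_0\delta$;*
2. *if $r(\omega)=0$ and $\delta>0$, then $Z(\omega+Te_\lambda,\delta)$ holds for all large $T$.*

*Proof.* Consider the compact set
$$\mathcal X=\{e_\lambda+qe_\mu+re_\nu:\ 1\le\max(|q|,|r|)\le\tau^2\}.$$
Each point of $\mathcal X$ is sent to one of the points (7) by a matrix that is diagonal in the eigenbasis and fixes $e_\lambda$. If $r\ne0$, take the diagonal entries $(1,0,-0.03/r)$. Otherwise take $(1,0.06/q,0)$.

Since the eigenvalues of $N$ are distinct, such a matrix is a real polynomial in $N$. As $\mathcal H$ is open, we can replace it by a rational polynomial in $N$ whose eigenvalue on $e_\lambda$ is positive. By compactness, there are a finite set $\mathcal D$ of such rational matrices and a number $g_0>0$ with
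$$\max_{D\in\mathcal D}g(D\zeta)\ge g_0\qquad\text{for all }\zeta\in\mathcal X.$$

Choose a cone $\mathcal V$, given by finitely many strict rational inequalities, that contains $e_\lambda$ and on which $|q|,|r|<p$. Let $Z(\omega,\delta)$ be the conjunction of $\omega\in\mathcal V$, $\delta>0$, and $\mathrm{Test}(D\omega,\delta)$ for all $D\in\mathcal D$.

(1) Assume $Z(\omega,\delta)$ and $r\ne0$. Let $n$ be the least even integer with $\max(\kappa^n|q|,\tau^n|r|)\ge p$. Then $n\ge2$, and $N^n\omega/(\lambda^np)\in\mathcal X$. Every $D\in\mathcal D$ commutes with $N$, so one of them satisfies $g(N^nD\omega)\ge g_0\lambda^np$. Proposition 4.4(1) gives $12\nu^n\delta>g_0\lambda^np$. Therefore
$$|r|\le\tau^{2-n}p<12\tau^2\delta/g_0.$$

(2) For large $T$, the point $\omega+Te_\lambda$ lies in $\mathcal V$. Fix $D\in\mathcal D$. Then $D(\omega+Te_\lambda)=p_Te_\lambda+q'e_\mu$, where $q'$ is constant and $p_T\to\infty$.

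Let $n$ be the least odd positive integer with $0.03\,p_T\tau^{-n}\|e_\nu\|\le\delta/4$. As $T\to\infty$, we have $n\to\infty$, and by minimality $\tau^n/p_T$ stays bounded. Put $\omega'=p_Te_\lambda+q'e_\mu-0.03\,p_T\tau^{-n}e_\nu$. Then
$$\frac{N^n\omega'}{\lambda^np_T}=e_\lambda-0.03\,e_\nu-\frac{\kappa^nq'}{p_T}\,e_\mu.$$
The last term tends to $0$ because $\kappa<\tau$. So $N^n\omega'\in\mathcal H$ for large $T$, and Proposition 4.4(2) applies. ∎

Let $\mathbb K=\mathbb Q(\nu)$. The identity $f(2-\xi^2)=f(\xi)f(-\xi)$ shows that $\mu=2-\nu^2$ and $\lambda=2-\mu^2$. So all three eigenvectors have their entries in $\mathbb K$.

**Lemma 4.6.** *If $\ell$ is a homogeneous linear form with coefficients in $\mathbb K$, then $\{u:\ell(u)>0\}$ is definable.*

*Proof.* Evaluating on the three eigenvectors shows that
$$r(a,b,c)=\frac{a-(\lambda+\mu)b+\lambda\mu c}{(\nu-\lambda)(\nu-\mu)}.$$
The coefficients in the numerator are $1$, $\nu-1$ and $\nu^2-\nu-2$. So the coefficients of $r$ form a basis of $\mathbb K$ over $\mathbb Q$. Hence there is a rational matrix $\Phi$ with $\ell(u)=r(\Phi u)$.

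Let $\omega_0=(1,0,0)$, so that $r(\omega_0)>0$. Choose an integer $M$ with $Mr(\omega_0)>2C_0$. We claim that $\ell(u)>0$ iff
$$\exists\,\omega,\delta,s:\quad Z(\omega,\delta)\ \wedge\ Z(\omega+\Phi u-s\omega_0,\ \delta)\ \wedge\ s>M\delta.$$
If this holds, then $\ell(u)\ge s\,r(\omega_0)-2C_0\delta>0$. Conversely, if $\ell(u)>0$, take $s=\ell(u)/r(\omega_0)$, $0<\delta<s/M$, and $\omega=Te_\lambda$ with $T$ large. ∎

### 4.3. Two growth rates

We can now place a point near $e_\lambda$ with prescribed components in the two expanding directions. The test will be passed only if the slower component starts large enough to keep up with the faster one.

*Proof of Proposition 3.7.* By (7) and compactness, there are a finite set $\Gamma$ of rationals and numbers $g_1,\eta>0$ with the following property. For every $\rho\in[1,\tau^2]$, some $\gamma\in\Gamma$ satisfies
$$g(e_\lambda+\gamma\rho\,e_\nu+\zeta)\ge g_1\qquad\text{whenever }\|\zeta\|\le\eta. \tag{8}$$
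Let $C_1$ be such that the operator norm of $N^n$ is at most $C_1\nu^n$ for all $n$. Fix a rational $\sigma>0$ with $C_1\sigma\tau^2\le\eta/2$ and $12\sigma\tau^2\le g_1$.

Let $U_0(p,q,r)$ state that $q>0$, that $0<r<p$, and that for every $\gamma\in\Gamma$ there is $\omega_\gamma$ with
$$\|\omega_\gamma-(p\,e_\lambda-q\,e_\mu+\gamma r\,e_\nu)\|<\sigma r\qquad\text{and}\qquad\mathrm{Test}(\omega_\gamma,\sigma r).$$
This relation is definable by Lemma 4.6.

*A necessary condition.* Assume $U_0(p,q,r)$. Let $n$ be the least even integer with $\rho:=\tau^nr/p\ge1$, so that $\rho<\tau^2$. Choose $\gamma$ as in (8). Then
$$\frac{N^n\omega_\gamma}{\lambda^np}=e_\lambda+\gamma\rho\,e_\nu-\frac{\kappa^nq}{p}\,e_\mu+\zeta',\qquad\|\zeta'\|\le C_1\sigma\rho\le\eta/2.$$
If $\kappa^nq\|e_\mu\|/p\le\eta/2$, then (8) gives
$$g(N^n\omega_\gamma)\ge g_1\lambda^np\ge12\sigma\rho\lambda^np=12\nu^n\sigma r,$$
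which contradicts Proposition 4.4(1). So $q/p\ge c_1\kappa^{-n}$, where $c_1=\eta/(2\|e_\mu\|)$. Since $\kappa^4<\tau^3$,
$$(q/p)^4\ge c_1^4\,\tau^{-3n}\ge c_1^4\,\tau^{-6}(r/p)^3. \tag{9}$$

*A sufficient condition.* By (7), there is $c_2\in(0,1)$ such that $e_\lambda+0.06\,e_\mu+\gamma\rho\,e_\nu\in\mathcal H$ for all $\gamma\in\Gamma$ and $\rho\in[0,c_2]$. Suppose that $p>0$ and that, for some odd $n\geq 1$,
$$q=0.06\,p\,\kappa^{-n}\qquad\text{and}\qquad0<\tau^nr/p\le c_2. \tag{10}$$
Take $\omega_\gamma=p\,e_\lambda-q\,e_\mu+\gamma r\,e_\nu$. As $\mu^n<0$, we get $N^n\omega_\gamma\in\mathcal H$. Proposition 4.4(2) then gives $U_0(p,q,r)$.

*The relation $U$.* Fix an integer $M\ge\kappa^4/c_2$, and define
$$U(p,q,r)\iff\exists q'\ \big(q'<q\ \wedge\ U_0(p,q',r/M)\big).$$
By (9), property (1) holds for any integer $C\ge M^3\tau^6/c_1^4$.

For (2), let $0<q\le p$ and $0<pr\le q^2$. Let $n$ be the least odd positive integer such that $q':=0.06\,p\,\kappa^{-n}<q$. Then $\kappa^n\le\kappa^2p/q$. Since $\tau<\kappa^2$,
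$$\frac{\tau^nr}{Mp}\le\frac{\kappa^{2n}r}{Mp}\le\frac{\kappa^4pr}{Mq^2}\le c_2.$$
So $(p,q',r/M)$ satisfies (10), and $U(p,q,r)$ holds. ∎

The relation $U$ and all the constants of this section are fixed once and for all. Their choice therefore does not affect the effectiveness of the constructions in Section 3.

## 5. Conclusion

Equality is not what makes two parametric clocks undecidable. With strict guards alone, two clocks define every effectively open set up to projection, and emptiness remains undecidable under small perturbations of the guards. What matters is whether two distinct bounds may be arbitrarily close in ratio. Once a relative gap is fixed, exact synthesis is possible with two clocks and any number of unbounded parameters, but not with three clocks.

Several questions remain. The number of parameters in Theorem 3.2 is fixed but large, whereas two suffice when equality is allowed [17]. We do not know the least number for strict guards. We have not determined the complexity of the procedure of Theorem 3.9. It would also be useful to know whether that theorem extends to liveness properties, and to additional clocks that are compared only with constants.
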